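# Flag singular integrals on homogeneous groups: $T1$ and paraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a $T1$ theorem for flag singular integrals on every homogeneous nilpotent group, for flags of any length. Hölder regularity suffices, all paraproducts are allowed, and the conclusion is boundedness on $L^p(w)$ for every flag $A_p$ weight. Under the remaining hypotheses, membership of $T1$ and $T^*1$ in flag product BMO is also necessary for $L^2$ boundedness. To our knowledge the theorem is new already on the Heisenberg group and without weights. The proof uses a multiresolution that descends the flag one subgroup at a time.

## 1. Introduction

A flag in a homogeneous group $\mathbb G$ is a chain
$$\mathbb G=N_1\supsetneq N_2\supsetneq\dots\supsetneq N_n\supsetneq N_{n+1}=\{e\}$$
of connected, dilation invariant normal subgroups. The basic example is the Heisenberg group with its centre. A typical flag singular integral there is a Calderón–Zygmund convolution operator followed by the Hilbert transform in the central variable.

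Such operators were found by Müller, Ricci and Stein [MRS] and applied to quadratic CR manifolds by Nagel, Ricci and Stein [NRS]. Convolution with a smooth flag kernel is bounded on $L^p(\mathbb G)$ by Nagel, Ricci, Stein and Wainger [NRSW] and Głowacki [G], and with flag weights by Wu [Wu]. Flag Hardy and BMO spaces on the Heisenberg group are developed in [HLS, CCLLO].

For operators that are not convolutions, the basic question is whether there is an analogue of the $T1$ theorem of David and Journé [DJ]. On product spaces the answer is due to Journé [J], see also [Ma, Ou, HLL]. Foster, Li and Martikainen [FLM] recently proved the first flag $T1$ theorem. They work in Euclidean space and obtain a full theorem for $n=2$ and a paraproduct free theorem for $n=3$.

A Euclidean flag kernel is a special product kernel, so product theory and Haar tensor products are available there. On the groups where flag kernels arose, this is not so. The Heisenberg group is not the product of its centre and the quotient, and translations in different parameters generally do not commute. We know of no earlier flag $T1$ theorem on such a group.

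### The flag $T1$ theorem

A *flag singular integral operator* (SIO) is an operator satisfying flag versions of the usual kernel, partial kernel, weak boundedness and diagonal BMO assumptions (Definition 5.1). As in Journé's theorem, there are $2^n$ further BMO conditions. Two concern $T1$ and $T^*1$. The other $2^n-2$, which we call *mixed*, replace the conditions on partial adjoints.

**Theorem 1.** *Let $T$ be a flag SIO, for any flag in any homogeneous group, and suppose that the mixed BMO conditions hold. Then the following are equivalent.*

1. *$T1,\ T^*1\in\mathrm{BMO}_F$.*
2. *$T$ is bounded on $L^2(\mathbb G)$.*
3. *$T$ is bounded on $L^p(w)$ for all $1<p<\infty$ and all $w\in A_{p,F}$.*

Sufficiency comes from a representation by the model forms of Section 6.

**Theorem 2.** *Every flag SIO is a finite sum of flag shifts, partial paraproducts and full paraproducts. The shifts and partial paraproducts are bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_{p,F}$. So is each full paraproduct for which the corresponding BMO condition holds.*

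The class contains the kernels of [NRSW] and their Hölder continuous analogues (Proposition 5.2), so the convolution theorems above are special cases. Section 9 records the resulting commutator estimate.

Our hypotheses use smooth test functions, as in [DWW], and our representation is smooth rather than dyadic. In the abelian case the hypotheses are modelled on [FLM, Ou], but we do not prove a formal implication between them. We do not claim that the mixed conditions are necessary. Our necessity proof uses them, whereas the Euclidean two-step argument in [FLM] does not.

### The multiresolution

At step $j$ we have an operator acting along the cosets of $N_j$. We telescope it in scale, as in [BCR], and move one of its two variables into the $N_{j+1}$-coset of the other. This leaves an operator along the cosets of $N_{j+1}$. Each paraproduct correction then stands next to its own smoothing, so no commutation is needed to produce cancellation.

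As observed in [FLM], the corrections create averages that flag weights do not control. We avoid them by randomizing the endpoint of the move. Non-commutativity is then handled by separating scales, at a cost logarithmic in the length of the move. Necessity is proved by absorption, without a covering lemma.

## 2. Preliminaries on flag weights and maximal functions

Identify $\mathbb G$ with its Lie algebra by the exponential map. Write $r\cdot x$ for the dilations, normalized so that all exponents are at least $1$. Choose invariant subspaces $V_j$ with $N_j=V_j\oplus\dots\oplus V_n$, and call $x_j\in V_j$ the $j$th *block* of $x$. Fix an adapted basis of eigenvectors $X$, with exponents $d(X)$ and coordinates $x^X$. Put
$$|x|=\max_X|x^X|^{1/d(X)},\qquad B_j(r)=\{x\in N_j:|x|\le r\}.$$
Let $Q_j$ be the homogeneous dimension of $V_j$, let $Q=\sum Q_j$, and let $[n]=\{1,\dots,n\}$. Products indexed by subsets of $[n]$ are written with the largest index on the left.

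A *scale* is a tuple $t\in(2^{\mathbb Z})^n$ with $t_1\le\dots\le t_n$. A *run* of $t$ is a maximal interval of indices on which $t_j$ is constant, and its first index is its *leader*. The analogues of flag rectangles are the *tubes* $zB(t)$, where $B(t)=\{x:|x_j|\le t_j\text{ for all }j\}$.

Order the coordinates by block, and within a block by exponent. The group law is then *triangular*: each coordinate of $xy$ is the sum of that coordinate of $x$ and of $y$, plus a homogeneous polynomial in earlier coordinates. This has the following consequences.

- $|xy|\lesssim|x|+|y|$ and $B(t)B(t)\subset B(Ct)$.
- Conjugation by $\mathbb G$ preserves Lebesgue measure on $N_j$.
- $(v,u)\mapsto vu$ is a measure preserving bijection $N_{j+1}\times V_j\to N_j$.

The commutator $a^{-1}hah^{-1}$ is a polynomial vanishing at $h=e$. By scaling, there is $\gamma\in(0,1]$ such that
$$|a^{-1}hah^{-1}|\lesssim\eta^\gamma r\qquad\text{if } |a|\lesssim r,\ |h|\lesssim\eta r,\ \eta\le1.\tag{2.1}$$

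All measures are finite and compactly supported. Put $\tau_\mu f(z)=\int f(zh)\,d\mu(h)$ and $\tau_h=\tau_{\delta_h}$, so that $\tau_\mu\tau_\nu=\tau_{\mu*\nu}$. Let $\mu_r$ be the image of $\mu$ under the dilation by $r$. A *bump* on $N_j$ is an element of $C_c^\infty(N_j)$, viewed as a measure on $\mathbb G$.

Let $E^j_rf(z)$ be the average of $f$ over $zB_j(r)$, and put
$$M_jf=\sup_rE^j_r|f|,\qquad \mathcal Mf=|f|+\sum_jM_jf.$$
For $|h|\lesssim r$, normality gives, on non-negative functions,
$$\tau_hE^j_r\lesssim E^j_{Cr}\tau_h,\qquad E^j_r\tau_h\lesssim\tau_hE^j_{Cr},\qquad\text{and }\ \tau_hE^j_r\lesssim E^j_{Cr}\ \text{ if }h\in N_j.\tag{2.2}$$
Likewise, conjugation by such an $h$ maps a bounded family of mean zero bumps at scale $r$ into another such family. So does left translation when $h\in N_j$.

Let $A_{p,F}$ and $M_F$ be the Muckenhoupt class and the maximal function defined by tubes. The following is essentially in [Wu].

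**Proposition 2.1.** *For $1<p<\infty$ the following are equivalent, with control of the constants:*

- (a) *$w\in A_{p,F}$;*
- (b) *for each $j$, $w$ is uniformly in $A_p$ on almost every coset of $N_j$;*
- (c) *$M_F$ is bounded on $L^p(w)$.*

*In this case $\mathcal M$ is bounded on $L^p(w)$.*

*Proof.* Take $t_i=\varepsilon$ for $i<j$ and $t_i=r$ for $i\ge j$. As $\varepsilon\to0$, the average of a locally integrable $\varphi$ over $zB(t)$ tends to $E^j_r\varphi(z)$ in $L^1_{\rm loc}$. Hence (a) implies (b). By one-parameter theory [ST], (b) gives the boundedness of $\mathcal M$.

Every $x\in B(t)\cap N_j$ equals $vh$ with $v\in B(Ct)\cap N_{j+1}$ and $h=v'x_j$, for any $v'\in B_{j+1}(t_j)$. So the average over $B(t)\cap N_j$ is dominated by the average over $B(Ct)\cap N_{j+1}$ composed with $E^j_{Ct_j}$. By induction $M_F\lesssim\mathcal M^n$, which gives (c). Testing on tubes shows that (c) implies (a). ∎

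Thus the tubes form a Muckenhoupt basis, and extrapolation applies [CMP, Theorem 3.9]: an inequality between two functions that holds in $L^2(w)$ for all $w\in A_{2,F}$ holds in $L^p(w)$ for all $1<p<\infty$ and $w\in A_{p,F}$.

## 3. Basic flag multiresolutions

### 3.1. Square functions

We iterate one-parameter square functions along the subgroups, as in [NRSW], in the intrinsic form of Wilson [Wi]. For $Z\subset[n]$ and $s\in(2^{\mathbb Z})^Z$ put
$$\mathcal D^Z_sf=\sup\Big|\prod_{i\in Z}\tau_{\psi^i_{s_i}}f\Big|.$$
Here each $\psi^i$ runs over a fixed, sufficiently large, bounded family of mean zero bumps on $N_i$. For $Z=\emptyset$ this is $|f|$.

**Lemma 3.1.** *For $w\in A_{2,F}$ we have $\sum_s\|\mathcal D^Z_sf\|^2_{L^2(w)}\lesssim\|f\|^2_{L^2(w)}$.*

*Proof.* Expand in Fourier series on a box and correct the means. This writes each $\psi^i$ as $\sum_\nu c_\nu\psi^{(\nu)}$, where the $\psi^{(\nu)}$ are fixed mean zero bumps with common support and $C^1$ norm $O(1+|\nu|)$. The $c_\nu$ decay rapidly, uniformly in $\psi^i$, so it suffices to treat fixed bumps.

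The weighted Littlewood–Paley inequality on the cosets of $N_i$ [FS, ST] gives
$$\sum_{r\in2^{\mathbb Z}}\|\tau_{\psi_r}f\|^2_{L^2(w)}\lesssim\|\psi\|_{C^1}^2\|f\|^2_{L^2(w)}.$$
Apply it repeatedly, starting with the leftmost factor. ∎

For $J\subset[n]$ and a scale $t$, put
$$B_J(t)=\prod_{j\in J}B_j(t_j),\qquad \Phi^*(z)=\sup_{h\in B_J(t)}|\Phi(zh^{-1})|,$$
where the product is the group product. Note that $B_{[n]}(t)\subset B(Ct)$ and $|B_{[n]}(t)|\sim|B(t)|$.

Let $t$ have leader set $L$. Let $P\subset L$, and let $J$ be the union of the runs whose leaders are not in $P$. A *word* is an operator
$$W=\prod_{i\in L}\tau_{a_i}\tau_{\theta^i_{s_i}}.$$
Here $\theta^i$ lies in a bounded family of bumps on $N_i$, $a_i\in N_i$ and $s_i\ge t_i$. For $i\notin P$ we require $a_i=e$ and $s_i=t_i$.

**Lemma 3.2.** *Let $Z\subset L$ be a set of leaders whose bumps have mean zero. Suppose that for all leaders $k<l$:*

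- (a) *$s_k+|a_k|\lesssim t_l$, if $l\in Z$ or $l\notin P$;*
- (b) *$|a_l^{-1}ha_lh^{-1}|\lesssim t_l$ for all $|h|\lesssim t_k$, if $k\notin P$.*

*Then*
$$(Wf)^*\lesssim\Big(\prod_{i\in P}\tau_{a_i}E^i_{Cs_i}\Big)\mathcal M^n\mathcal D^Z_sf.$$

*Proof.* For $i\notin Z$, write the bump as an integral of translations $\tau_v$ with $v\in B_i(Cs_i)$. For $i\in Z$, write it as the average over $v\in B_i(s_i)$ of $\tau_v$ composed with the mean zero bump $\delta_{v^{-1}}*\theta^i_{s_i}$.

Move all translations to the left. This conjugates each remaining bump by the translations of lower index, and by (a) it stays in a bounded family. Hence
$$|Wf|\lesssim\prod_{i\in L}\big(\tau_{a_i}E^i_{Cs_i}\big)\mathcal D^Z_sf.$$

An element of $B_J(t)^{-1}$ is a product of elements $h\in B_k(Ct_k)$, with $k\in L\setminus P$. For $l>k$ write $ha_l=a_lch$, where $c\in N_l$ and $|c|\lesssim t_l$ by (b). Then (2.2) gives
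$$\tau_h\tau_{a_l}E^l_{Cs_l}\lesssim\tau_{a_l}E^l_{C's_l}\tau_h.$$
So each $\tau_h$ can be moved to the right until $E^k$ absorbs it.

Finally, by (a) and (2.2), each $E^l$ with $l\notin P$ can be moved to the right of all factors with index in $P$. The product of these $E^l$ is at most $\mathcal M^n$. ∎

### 3.2. One-parameter resolutions

We regard a basis vector $X$ as a first order distribution at $e$, so that $X_r=r^{d(X)}X$. A mean zero bump on $N_j$ is a finite sum $\sum_XX*\varphi_X$, and also a finite sum $\sum_X\varphi_X*X$, with bumps $\varphi_X$ and $X\in N_j$. To see this, write it as a Euclidean divergence and express the partial derivatives through invariant vector fields with polynomial coefficients [NRSW, Section 3]. If enough moments of the bump vanish, the $\varphi_X$ can be taken to have mean zero.

Write $\check\theta(x)=\theta(x^{-1})$, so that $f*\check\theta=\tau_\theta f$.

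**Lemma 3.3.** *On each $N_j$ there is a bump $\phi$ of integral $1$ such that $\phi$, $\phi_{1/2}$ and $\psi=\phi_{1/2}-\phi$ are finite sums $\sum\check\theta*\mu$ of convolutions of bumps. In the sum for $\psi$, all $\theta$ and $\mu$ have mean zero.*

*Proof.* By the Dixmier–Malliavin theorem [DM], every bump is a finite sum of convolutions of two bumps. Choose $\phi$ with many vanishing moments of positive order. Then $\psi=\sum X*\varphi_{XY}*Y$, and we factor each $\varphi_{XY}$. ∎

## 4. Flag BMO spaces

Fix a leader set $L$, a union of runs $J$, and the values $t_j$ for $j\notin J$. Let $t$ run over the scales with these data. For open $\Omega\subset\mathbb G$ put $\Omega_t=\{z:zB_J(t)\subset\Omega\}$, and define
$$\|b\|_{\mathrm{Car}(J)}^2=\sup_{0<|\Omega|<\infty}\frac1{|\Omega|}\sum_t\int_{\Omega_t}|b_t|^2.$$
For $J=\emptyset$ and continuous $b$, this is the supremum norm.

A *flag wavelet* with leader set $L$ is a family $\Psi_t=\mu_{n,t_n}*\dots*\mu_{1,t_1}$. Here each $\mu_j$ is a mean zero measure on $N_j$, and a bump if $j\in L$. A functional $\mathfrak b$ belongs to $\mathrm{BMO}_F$ if $\langle\mathfrak b,\delta_z*\Psi_t\rangle$ has finite $\mathrm{Car}([n])$ norm for every flag wavelet.

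The duality estimate follows the argument of Chang and Fefferman [CF].

**Lemma 4.1.** *For continuous functions $H_t$ we have*
$$\sum_t\int|b_tH_t|\lesssim\|b\|_{\mathrm{Car}(J)}\|\mathcal S\|_1,\qquad \mathcal S=\Big(\sum_t(H^*_t)^2\Big)^{1/2}.$$

*Proof.* Assume $\mathcal S\in L^1$. Put $E_t=\prod_{j\in J}E^j_{t_j}$ and
$$O_k=\{\mathcal S>2^k\},\qquad \widetilde O_k=\{\mathcal M^n1_{O_k}>c\},\qquad Y_{k,t}=\{E_t1_{O_k}>\tfrac12\ge E_t1_{O_{k+1}}\}.$$
The sets $O_k$ and $\widetilde O_k$ are open, and $|\widetilde O_k|\lesssim|O_k|$. By (2.2), for small $c$, we have $zB_J(t)\subset\widetilde O_k$ whenever $z\in Y_{k,t}$.

Since $|H_t(z)|\le H^*_t$ on $zB_J(t)$, the sets $Y_{k,t}$ cover almost all of $\{H_t\neq0\}$. For the same reason,
$$\sum_t\int_{Y_{k,t}}|H_t|^2\le2\sum_t\int E_t\big(1_{\widetilde O_k\setminus O_{k+1}}(H_t^*)^2\big)\lesssim4^k|O_k|.$$
By Cauchy–Schwarz, level $k$ contributes at most $C\|b\|_{\mathrm{Car}(J)}2^k|O_k|$. Sum over $k$. ∎

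## 5. Flag Calderón–Zygmund operators

### 5.1. The assumptions

Let $T:C_c^\infty(\mathbb G)\to\mathcal D'(\mathbb G)$ be continuous, with transpose $T^*$. We replace tensor products of test functions by iterated convolutions. A *configuration* consists of:

- a leader set $L\ni1$;
- a set $U\subset[n]$;
- for each $j$, measures $\mu_j,\mu_j'$ on $N_j$, which are bumps if $j\in L$.

For a scale $t$ with leader set $L$, and shifts $u_j\in N_j$, define
$$K(z,t,u)=\big\langle T(\delta_z*\nu_n*\dots*\nu_1),\ \delta_z*\nu_n'*\dots*\nu_1'\big\rangle,$$
where
$$(\nu_j,\nu_j')=\begin{cases}(\delta_{u_j}*\mu_{j,t_j},\ \mu'_{j,t_j}),&j\in U,\\(\mu_{j,t_j},\ \delta_{u_j}*\mu'_{j,t_j}),&j\notin U.\end{cases}$$
We say that the input is *moved* in slot $j$ if $j\in U$, and that the output is moved otherwise. Slot $j$ is *cancellative* if $\mu_j$ or $\mu_j'$ has mean zero.

A shift is *admissible* if $u_j=v\dot u_j$ with $\dot u_j\in V_j$ and $v\in B_{j+1}(t_j+|\dot u_j|)$. Put
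$$\omega_j^\alpha=\frac{t_j^\alpha}{(t_j+|\dot u_j|)^{Q_j+\alpha}}.$$

A configuration is *reduced* if every slot is cancellative, every run lies in $U$ or in its complement, and at every leader the unmoved bump has mean zero. For such a configuration and $J\subset[n]$, put
$$b^J_t(z)=\int K(z,t,u)\prod_{j\in J}du_j,\qquad u_j\in V_j\ \text{ for } j\in J.$$

**Definition 5.1.** $T$ is a *flag SIO* if there is $\alpha>0$ such that the following hold for admissible shifts, with constants that may depend on the configuration. First, for every configuration,
$$|K(z,t,u)|\lesssim\prod_j\omega_j^{\alpha_j},\tag{5.1}$$
where $\alpha_j=\alpha$ in cancellative slots and $\alpha_j=0$ otherwise. Second, for every reduced configuration and every union of runs $J\ne\emptyset,[n]$,
$$\|b^J\|_{\mathrm{Car}(J)}\lesssim\prod_{j\notin J}\omega_j^\alpha.\tag{5.2}$$
The *mixed BMO conditions* are (5.2) for $J=[n]$ and $U\neq\emptyset,[n]$.

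Note that (5.1) makes the integral defining $b^J$ absolutely convergent.

For orientation, (5.1) is the weak boundedness property when all $|u_j|\lesssim t_j$. When all $|u_j|\gg t_j$, it is the integrated form of the size and Hölder estimates of the kernel. The intermediate cases are partial kernel estimates. In the abelian case, integration in $u_j$ makes the moved test function constant in $x_j$. So (5.2) corresponds to the partial and diagonal BMO assumptions, and $b^{[n]}$ to a partial adjoint of $T$ applied to $1$.

For $g=\delta_z*\Psi_t$ and a bump $\varphi$ on $\mathbb G$, the function $\kappa_\varphi(y)=\langle T(\delta_y*\varphi),g\rangle$ is integrable. This follows from (5.1) with $L=\{1\}$, $U=[n]$ and $\mu_j=\delta_e$ for $j\ge2$. If $\varphi$ has mean zero, then $\kappa_\varphi$ is a sum of derivatives of such functions, so its integral vanishes. We may therefore define $\langle T1,g\rangle$ by
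$$\int\kappa_\varphi=\langle T1,g\rangle\int\varphi.$$

For a reduced configuration with $U=[n]$, Fubini's theorem shows that $b^{[n]}$ vanishes if some $\mu_j$ has mean zero. Otherwise the $\mu_j'$ form a flag wavelet $\Psi$, and
$$b^{[n]}_t(z)=\langle T1,\delta_z*\Psi_t\rangle\prod_j\mu_j(N_j).$$
So (5.2) for $J=U=[n]$ says exactly that $T1\in\mathrm{BMO}_F$. The case $U=\emptyset$ is $T^*1\in\mathrm{BMO}_F$.

### 5.2. Concrete examples

Let $0<\beta\le1$. For each scale $r$, let $\varphi^r$ be a function on $\mathbb G$ with two properties:

- $|B(r)|\varphi^r(r_1\cdot x_1,\dots,r_n\cdot x_n)$ is supported in a fixed ball and is bounded in $C^\beta$;
- the integral of $\varphi^r$ over the blocks of any run of $r$ vanishes.

By [NRSW, Section 1.2], each of their flag kernels is a sum $\sum_r\varphi^r$ of this kind.

**Proposition 5.2.** *Let $\mathcal K$ be a distributional limit of finite sums $\sum_r\varphi^r$. Then $Tf(x)=\int\mathcal K(\zeta)f(x\zeta)\,d\zeta$ is a flag SIO satisfying all $2^n$ BMO conditions.*

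*Proof.* It suffices to prove uniform bounds for finite sums. Fix a configuration and $J$, writing $b^\emptyset=K$. The contribution of $\varphi^r$ to $b^J_t$ is
$$I_r=\int\varphi^r(\xi'^{-1}\xi)\prod_jd\mu_{j,t_j}(h_j)\,d\mu'_{j,t_j}(h'_j)\prod_{j\in J}du_j.$$
Here $\xi$ and $\xi'$ are the products of the $h_j$ and of the $h_j'$, with the shifts inserted. Put $\bar r_j=\max(r_j,t_j)$. Reducing modulo $N_2,N_3,\dots$ in turn shows that the integrand vanishes unless $|u_j|\lesssim\bar r_j$ for all $j$.

Solve block $l$ of the equation $\xi'\zeta=\xi$ for the following *dependent* variable:

- $u_l$, if $l\in J$;
- $\zeta_l$, if $l\notin J$ and $r_l\ge t_l$;
- otherwise block $l$ of $h_i$, where $i$ is the leader of $l$.

By triangularity this change of variables has Jacobian one, and the dependent variables are polynomials in the others. Rescale block $l$ of every variable by $\bar r_l$. Then all variables and all coefficients are bounded. In blocks $l>k$, a monomial containing a variable from a block $\le k$ has coefficient $O(\bar r_k/\bar r_{k+1})$.

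The new integrand does not involve the $u_l$ with $l\in J$ directly, and it is Hölder continuous in the other rescaled dependent variables. Its size gives
$$|I_r|\lesssim\prod_{l\notin J}\bar r_l^{-Q_l}.$$
If a group of independent variables carries cancellation, we may subtract the integrand in which this group is set to zero inside the dependent variables. This improves the bound by the $\beta$th power of any one of the following factors.

1. $r_i/\bar r_i$, for a leader $i$ of $r$. If $r_i<t_i$, the blocks of $\zeta$ in that run are independent.
2. $t_j/\bar r_j$, for a cancellative slot $j$. If $r_j>t_j$, then $h_j$ and $h_j'$ are independent.
3. $\bar r_k/\bar r_{k+1}$, where $k<n$ ends a run of $t$ contained in $J$. Use the mean zero bump at its leader, whose variable acts only through the dependent variables in blocks $>k$.

If $n\in J$, the last argument gives $I_r=0$. Take the geometric mean of these bounds and sum over $r$, which is a geometric sum in each leader of $r$. For a small $\alpha>0$ we obtain
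$$|b^J_t|\lesssim\prod_{j\notin J}\omega_j^{\alpha_j}\prod_k(t_k/t_{k+1})^\alpha,$$
with $k$ as in 3. The last product is square summable over $(t_j)_{j\in J}$. This proves (5.1) and all cases of (5.2). ∎

## 6. Flag shifts and paraproducts

Fix a flag SIO, a reduced configuration and a set $S\subset[n]$. For $j\in S$, let $\sigma_j$ be the following measure on pairs $(\dot u_j,v_j)$. The variable $\dot u_j\in V_j$ carries Lebesgue measure, and $v_j$ is uniformly distributed in $B_{j+1}(t_j+|\dot u_j|)$. Each $j\in S$ is of one of two kinds:
$$(u_j,a_j)=(\dot u_j,v_j)\qquad\text{or}\qquad u_j=a_j=v_j^{-1}\dot u_j.$$

For each leader $i$ fix bumps $\theta^i,\theta'^i$ on $N_i$. We require that $\theta'^i$ has mean zero if $i\in U$, and that $\theta^i$ has mean zero if $i\notin U$. Put $\theta^j=\theta'^j=\delta_e$ for $j\notin L$. Define
$$F_t=\prod_j\big(\Delta_j\tau_{\theta^j_{t_j}}\big)f,\qquad G_t=\prod_j\big(\Delta'_j\tau_{\theta'^j_{t_j}}\big)g.$$
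Here $\Delta_j=\tau_{a_j}-1$ for $j\in S\cap U$, $\Delta_j'=\tau_{a_j}-1$ for $j\in S\setminus U$, and all other $\Delta_j,\Delta_j'$ are the identity. The associated *model form* is
$$\Sigma(f,g)=\sum_t\iint b_t^{[n]\setminus S}(z)F_t(z)G_t(z)\,dz\prod_{j\in S}d\sigma_j.\tag{6.1}$$
It is a *shift* if $S=[n]$, a *full paraproduct* if $S=\emptyset$, and a *partial paraproduct* otherwise.

The form converges absolutely for $f,g\in C_c^\infty$. Indeed, the norm
$$\|f\|_{(j)}=\sup_x\int_{N_j}|f(xh)|\,dh$$
is invariant under right translations. The cancellation in slot $1$ and the smoothing at the last leader therefore give $\|F_tG_t\|_1\lesssim\min(t_1,t_n^{-1})$, and (5.1) controls the coefficient.

**Theorem 6.1.** *If $S=\emptyset$, assume $\|b^{[n]}\|_{\mathrm{Car}([n])}<\infty$. Then for all $w\in A_{2,F}$,*
$$|\Sigma(f,g)|\lesssim\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.$$

*Proof.* **Step 1: complexity.** For each $j\in S$, restrict to a shell $t_j+|\dot u_j|\sim2^{m_j}t_j$ with $m_j\ge0$. Put $m=\max_jm_j$, with $m=0$ if $S=\emptyset$. On the shell, the distribution of $a_j$ is dominated by the uniform distribution on a ball of $N_{j+1}$ or of $N_j$, according to the kind of $j$. Hence, for $\varphi\ge0$,
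$$\int_{\text{shell}}\omega_j^\alpha\,(1+\tau_{a_j})\varphi\,d\sigma_j\lesssim2^{-\alpha m_j}\mathcal M\varphi.\tag{6.2}$$
It suffices to bound this part of (6.1) with the constant $C(1+m)^{2n}2^{-\alpha\sum m_j}$.

**Step 2: separating scales.** Let $\kappa=\lceil(m+1)/\gamma\rceil$, and let $L_S$ consist of the leaders whose runs meet $S$. We sort the leaders into three types.

- $i\in L_S$ is *principal* if $t_i>2^\kappa t_k$ for all $k\in L_S$ with $k<i$.
- $i\in L\setminus L_S$ is *free* if $|\log_2(t_i/t_k)|>\kappa$ for all $k\in L_S$.
- All other leaders are *tied*.

A tied scale is within a factor $2^{n\kappa}$ of a principal one. So the scales split into $O((1+m)^n)$ classes, in each of which the types are fixed and every tied scale is a fixed multiple of a fixed principal scale. Fix one class.

Let $P$ be the set of principal and tied leaders, and $J$ the union of the runs with free leaders. Then $J\cap S=\emptyset$, and $J=[n]$ only if $S=\emptyset$. Integrating the bound (5.2) for $b^J$ over the $u_j$ with $j\notin J\cup S$ gives
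$$\|b^{[n]\setminus S}\|_{\mathrm{Car}(J)}\lesssim\prod_{j\in S}\omega_j^\alpha.\tag{6.3}$$
If $J=\emptyset$, use (5.1) instead.

**Step 3: cancellation.** In a run with principal leader $i$, the unmoved function already has a mean zero bump. On the moved function, the first difference $\tau_a-1$ of the run acts directly on the bump $\theta$ of the leader. Write
$$(\tau_a-1)\tau_{\theta_{t_i}}=\sum_{\ell=0}^{m-1}(\tau_a-1)\tau_{\theta_{2^\ell t_i}-\theta_{2^{\ell+1}t_i}}+(\tau_a-1)\tau_{\theta_{2^mt_i}}.$$
Since $|a|\lesssim2^mt_i$, the last term is given by a mean zero bump at scale $2^mt_i$, from a bounded family.

Expand all remaining differences. Then $F_tG_t$ becomes a sum of $O((1+m)^n)$ products $Wf\cdot W'g$ of words. In these words, the translation attached to a leader is a product of distinct $a_j$ from its run. The scales satisfy $s_i=2^{\ell_i}t_i$ with fixed $0\le\ell_i\le m$, and $\ell_i=0$ unless $i$ is principal.

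The bumps of $W$ have mean zero on the set $Z$ of principal leaders and free leaders outside $U$. Those of $W'$ have mean zero on the set $Z'$ of principal leaders and free leaders in $U$.

Both words satisfy the hypotheses of Lemma 3.2. For (a), if $k\in L_S$ and $l>k$ is principal or free, then $2^mt_k\le t_l$. If $k\notin L_S$, then (a) is trivial. For (b), if $k$ is free and $l>k$ is in $L_S$, then $t_k\le2^{-\kappa}t_l$. By (2.1) the commutator is then $O(2^{-\gamma\kappa}2^mt_l)=O(t_l)$.

**Step 4: summation.** Fix the principal scales and the shift variables. Put
$$\mathcal F=\Big(\sum(\mathcal M^n\mathcal D^Z_sf)^2\Big)^{1/2},\qquad\mathcal G=\Big(\sum(\mathcal M^n\mathcal D^{Z'}_{s'}g)^2\Big)^{1/2}.$$
The sums run over the free scales indexed by $Z$ and by $Z'$, respectively. Every free scale occurs in exactly one of them. So Lemma 3.2 and Minkowski's inequality give
$$\Big(\sum_{\text{free scales}}\big((Wf\cdot W'g)^*\big)^2\Big)^{1/2}\lesssim\mathbb B\mathcal F\cdot\mathbb B'\mathcal G.$$
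Here $\mathbb B$ and $\mathbb B'$ are the products over $P$ in that lemma, which do not depend on the free scales.

Apply Lemma 4.1 with (6.3), and integrate over the shift variables. Each $a_j$ occurs at most once in $\mathbb B$ and $\mathbb B'$ together, and $\mathcal F,\mathcal G$ do not depend on it. By (6.2) the result is at most
$$C2^{-\alpha\sum m_j}\int\mathcal M^{2n}\mathcal F\cdot\mathcal M^{2n}\mathcal G\lesssim2^{-\alpha\sum m_j}\|\mathcal F\|_{L^2(w)}\|\mathcal G\|_{L^2(w^{-1})}.$$
Sum over the principal scales by Cauchy–Schwarz and Lemma 3.1. ∎

## 7. The flag $T1$ representation theorem

*Proof of Theorem 2.* For a kernel $\mathcal K(x,y)$ defined when $x^{-1}y\in N_j$, put
$$\Lambda_j(\mathcal K;F,G)=\int_{\mathbb G}\int_{N_j}\mathcal K(x,xh)F(xh)G(x)\,dh\,dx.$$
We start from $\langle Tf,g\rangle=\Lambda_1(\mathcal K;f,g)$, where $\mathcal K$ is the Schwartz kernel of $T$. For measures $\mu,\mu'$ on $N_j$, a change of variables gives
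$$\Lambda_j(\mathcal K;F*\mu,G*\mu')=\Lambda_j(\tau^x_{\mu'}\tau^y_\mu\mathcal K;F,G).\tag{7.1}$$
The superscripts indicate the variable acted on. For $j=1,\dots,n$ we perform two operations.

**Smoothing.** Let $\phi,\psi$ be as in Lemma 3.3. For $j\geq2$ and $s=t_{j-1}$, convolve $(F,G)$ with the identity
$$\delta_e\otimes\delta_e=(\delta_e-\phi_s)\otimes\delta_e+\phi_s\otimes(\delta_e-\phi_s)+\sum_{s<r\le R}\big(\psi_r\otimes\phi_{r/2}+\phi_r\otimes\psi_r\big)+\phi_R\otimes\phi_R.$$
For $j=1$ let $s\to0$. The first two terms then disappear, by the continuity of $T$.

In the first two terms put $t_j=t_{j-1}$, and transfer both measures to the kernel by (7.1). The moved side is the same as in slot $j-1$.

In the sum put $t_j=r$, so that $j$ is a leader. Factor the bumps by Lemma 3.3. The factors $\check\theta$ stay on the functions, and the factors $\mu$ go to the kernel. The moved side is the one without $\psi$.

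**Descent.** Suppose the input is moved, the other case being symmetric. We have
$$\Lambda_j(\mathcal K;F,G)=\int_{V_j}\Lambda_{j+1}(\tau^y_{\dot u}\mathcal K;\tau_{\dot u}F,G)\,d\dot u.$$
Average over $v\in B_{j+1}(t_j+|\dot u|)$ the identity
$$\tau_{\dot u}=1+(\tau_v-1)+\tau_v(\tau_{v^{-1}\dot u}-1).$$
In the first term, $j\notin S$. In the second, $j\in S$ is of the first kind. In the third, transfer $\tau_v$ to the kernel by (7.1) on $N_{j+1}$. The kernel is then shifted by $v^{-1}\dot u$, and $j\in S$ is of the second kind.

**Convergence.** After $j-1\ge1$ steps the kernel is
$$\mathcal K(x,y)=\langle T(\delta_y*\nu_{j-1}*\dots*\nu_1),\ \delta_x*\nu'_{j-1}*\dots*\nu'_1\rangle.$$
Write $y=xu_n\cdots u_j$ with $u_l\in V_l$, and apply (5.1) with point masses in the slots $l\ge j$. This bounds the kernel by $Ct_{j-1}^{-Q_j-\dots-Q_n}\prod_{i<j}\omega_i^\alpha$. Since
$$|\Lambda_j(\mathcal K;F,G)|\lesssim\|\mathcal K\|_\infty\|f\|_{(j)}\|g\|_1,$$
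all the integrals converge absolutely.

In the same way, with $(\phi,\phi)$ in slot $j$, the kernel of the term $\phi_R\otimes\phi_R$ is bounded by $CR^{-Q_j-\dots-Q_n}\prod_{i<j}\omega_i^\alpha$. So this term tends to zero as $R\to\infty$, also after integration in the earlier shifts.

After $n$ steps, $\Lambda_{n+1}(\mathcal K;F,G)=\int K(z,t,u)F_t(z)G_t(z)\,dz$ for a reduced configuration. The functions $F_t,G_t$ do not depend on $u_j$ for $j\notin S$, so integrating in these variables produces $b^{[n]\setminus S}$. There are finitely many choices in each slot. Hence $\langle Tf,g\rangle$ is a finite sum of model forms (6.1). Their bounds follow from Theorem 6.1 and extrapolation. ∎

This proves that 1 implies 3 in Theorem 1. Clearly 3 implies 2.

## 8. Necessity of the BMO conditions

Assume that $T$ is bounded on $L^2$ and satisfies the mixed conditions. Let $\Pi^+$ and $\Pi^-$ be the sums of the full paraproducts with $U=[n]$ and $U=\emptyset$. By Theorem 2, $\Pi=\Pi^++\Pi^-$ is bounded on $L^2$.

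Fix a finite set of flag wavelets containing those that occur in $\Pi^\pm$. Let $\mathsf B_N$ be the largest Carleson norm of the corresponding coefficients of $T1$ and $T^*1$, restricted to scales with $2^{-N}\le t_j\le2^N$. By (5.1), $\mathsf B_N\lesssim N^{n/2}$. We shall prove that for all $N,\ell_0\ge1$,
$$\mathsf B_N\le C2^{Q\ell_0}+C2^{-\ell_0/4}\mathsf B_{C_1N},\tag{8.1}$$
with $C,C_1$ independent of $N$ and $\ell_0$. Choosing $\ell_0$ with $C2^{-\ell_0/4}C_1^{n/2}\le\frac12$ and iterating then gives $\sup_N\mathsf B_N<\infty$, which is condition 1.

By symmetry we consider $T1$. Let $\Psi$ be one of our wavelets, and let $\Omega$ be bounded and open. For $t$ in the restricted range put
$$c_t(z)=1_{\Omega_t}(z)\overline{\langle T1,\delta_z*\Psi_t\rangle},\qquad g=\sum_tc_t*\Psi_t.$$
Write $\|c\|_p$ for the $L^p(\ell^2)$ norm. Then $\langle T1,g\rangle=\|c\|_2^2$, and $\|g\|_2\lesssim\|c\|_2$ by Lemma 3.1 and duality. In this section $s$ denotes the scale in a model form, and $\phi$ is the bump of Lemma 3.3 on $\mathbb G$.

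**Step 1: extreme scales.** Let $f=f_0*\phi_{2^{-N}}$ with $|f_0|\le1$. For the moment replace $g$ by a single $\delta_z*\Psi_t$. In any model form, on shells with $\max m_j=m$, we claim that for all small $\varepsilon>0$,
$$\|F_sG_s\|_1\lesssim\big(2^{C(N+m)}\min(s_1,s_n^{-1})\big)^\varepsilon.\tag{8.2}$$

The left side is $O(1)$. The cancellation in slot $1$ also makes it $O(2^Ns_1)$.

Now let $i$ be a leader of $s$, and let $s^-$ be the scale of the preceding leader, with $s^-=1$ if $i=1$. The function on which $\tau_{\theta'^i_{s_i}}$ acts is supported in a ball of radius $\rho=C2^{N+m}\max(1,s^-)$. It has integral zero on the cosets of $N_n$, hence on those of $N_i$. So the left side is $O(\rho/s_i)$ as well. The geometric mean of these bounds gives (8.2).

Take $f_0=1_{B_1(R)}$ in Theorem 2 and let $R\to\infty$. By (5.1) and (8.2), dominated convergence applies. For $f=1$ every $F_s$ vanishes unless $U=[n]$ and $S=\emptyset$. By linearity, for our original $g$,
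$$\langle T1,g\rangle=\Pi(1,g).\tag{8.3}$$

Moreover, $\sum_t\|c_t\|_1\lesssim N^{n/2}|\Omega|^{1/2}\|c\|_2$. So by (8.2), if $C_1$ is large, the scales $s$ outside $[2^{-C_1N},2^{C_1N}]^n$ contribute $O(|\Omega|^{1/2}\|c\|_2)$ to $\Pi(f,g)$.

**Step 2: gain from small wavelets.** Let $\emptyset\ne I\subset[n]$ and $k\in\mathbb N^I$. Let $g_{I,s}$ be the part of $g$ with $t_j=2^{-k_j}s_j$ for all $j\in I$. For a term of $\Pi^\pm$, let $\widetilde G_s$ be $G_s$ with $g$ replaced by $g_{I,s}$. Put
$$\mathcal G=\Big(\sum_s(\widetilde G_s^*)^2\Big)^{1/2}\ \text{ for }\Pi^+,\qquad\mathcal G=\sup_s\widetilde G_s^*\ \text{ for }\Pi^-.$$
We claim that
$$\|\mathcal G\|_p\lesssim2^{-\max k_j}\|c\|_p,\qquad1<p<\infty.\tag{8.4}$$
By extrapolation it suffices to prove this in $L^2(w)$ for $w\in A_{2,F}$.

We use the following consequence of Lemma 3.1 and of Lemma 3.2 with $P=\emptyset$.

$(\ast)$ *Consider words without translations, in which each leader has a fixed scale, a mean zero bump, or a square summable scalar factor. Then $\sum\|(Wh)^*\|^2_{L^2(w)}\lesssim\|h\|^2_{L^2(w)}$, the sum being over the scales.*

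Choose $j\in I$ with $k_j$ maximal. The mean zero measure in slot $j$ of $\Psi$ is a sum $\sum_{X\in N_j}\widetilde\mu_X*X$, where the $\widetilde\mu_X$ are bumps if $j$ is a leader. For a general measure, write $\delta_h-\delta_e$ as an integral along a one-parameter subgroup.

As in [NRSW], we move the derivative through the convolutions. We have $X*\delta_h=\delta_h*\mathrm{Ad}(h^{-1})X$, and $N_j$ is normal. Hence, for $\rho\le r$,
$$X_r*\mu_\rho=\mu_\rho*X_r+\sum_Y(\rho/r)^{d(Y)-d(X)}(p_{XY}\mu)_\rho*Y_r.\tag{8.5}$$
Here $Y\in N_j$, $d(Y)\ge d(X)+1$, and the $p_{XY}$ are homogeneous polynomials. So each factor that the derivative passes is either unchanged or gains $\rho/r$.

First move the derivative to the right end of $\Psi_t$, with $r=t_j$. This writes $g_{I,s}$ as a finite sum of terms $g^X_{I,s}*X_{t_j}$. Merge the measures of each run of $t$ into one bump. Then $(\ast)$ and duality give
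$$\|g^X_{I,s}\|^2_{L^2(w)}\lesssim\sum_{t:\ t_I=2^{-k}s_I}\|c_t\|^2_{L^2(w)}.\tag{8.6}$$

Next, $X_{t_j}=2^{-k_jd(X)}X_{s_j}$. Use (8.5) with $r=s_j$ to move the derivative through the bumps that define $G_s$. It is absorbed by the bump at the leader of the run of $s$ containing $j$, which has scale $s_j$.

For $\Pi^+$, fix $s_I$ and sum over the other scales by $(\ast)$. For $\Pi^-$, bound $\widetilde G_s^*$ by $C2^{-k_j}\sum\mathcal M^ng^X_{I,s}$, and bound the supremum over $s_I$ by the $\ell^2$ sum. In both cases, summing (8.6) over $s_I$ proves (8.4).

**Step 3: absorption.** With a large constant $C$, put
$$O_\ell=\bigcup_t\Omega_tB(C2^\ell t).$$
On $O_\ell$ we have $M_F1_\Omega\gtrsim2^{-Q\ell}$, so $|O_\ell|\lesssim2^{2Q\ell}|\Omega|$. We may assume that some $\Omega_t$ is non-empty. Then
$$1=1_{O_{\ell_0}}*\phi_{2^{-N}}+\sum_{\ell\ge\ell_0}f_\ell,\qquad f_\ell=1_{O_{\ell+1}\setminus O_\ell}*\phi_{2^{-N}}.$$
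Insert this in (8.3). By the $L^2$ bound for $\Pi$, the first term contributes $O(2^{Q\ell_0}|\Omega|^{1/2}\|c\|_2)$. For $\sum f_\ell$, Step 1 removes the scales outside $[2^{-C_1N},2^{C_1N}]^n$.

Take $f=f_\ell$. If $s_j\le2^\ell t_j$ for all $j$, then $F_s$ vanishes on the support of the contribution of $c_t*\Psi_t$ to $G_s$. Inclusion–exclusion therefore gives
$$F_sG_s=\sum_{I\neq\emptyset}(-1)^{|I|+1}\sum_{k\in\mathbb N^I,\ \min k_j>\ell}F_s\widetilde G_s.$$

Let $q=8Q$. By Lemmas 3.1 and 3.2 and extrapolation, $\sup_sF_s^*$ for $\Pi^+$ and $(\sum_s(F_s^*)^2)^{1/2}$ for $\Pi^-$ have $L^q$ norm $O(\|f_\ell\|_q)$. By Lemma 4.1, Hölder's inequality and (8.4), the remaining scales contribute at most
$$C\,\mathsf B_{C_1N}\,2^{-\ell/2}\,(2^{2Q\ell}|\Omega|)^{1/q}\|c\|_{q'}\lesssim\mathsf B_{C_1N}\,2^{-\ell/4}|\Omega|^{1/2}\|c\|_2.$$
The last step uses that $c$ is supported in $\Omega$.

Sum over $\ell\ge\ell_0$ and divide by $|\Omega|^{1/2}\|c\|_2$. Bounded open sets suffice in the Carleson norm, by monotone convergence. This proves (8.1) and completes the proof of Theorem 1. ∎

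## 9. Flag commutators

Let $\|b\|_{\mathrm{bmo}_F}$ be the supremum of the mean oscillations of $b$ over tubes.

**Corollary 9.1.** *Let $T$ satisfy the equivalent conditions of Theorem 1. For $1<p<\infty$ and $w\in A_{p,F}$,*
$$\|[b,T]f\|_{L^p(w)}\lesssim\|b\|_{\mathrm{bmo}_F}\|f\|_{L^p(w)}.$$

*Proof.* We may assume that $b$ is real and has norm $1$. The limiting argument of Proposition 2.1 shows that $b$ is uniformly in BMO on almost every coset of each $N_j$. By one-parameter theory, $we^{\lambda b}$ is uniformly in $A_p$ on these cosets for small real $\lambda$. Hence it is in $A_{p,F}$, with uniformly bounded characteristic.

Our weighted bounds depend on the weight only through this characteristic. Cauchy's formula for the derivative of $e^{\lambda b}Te^{-\lambda b}$ at $\lambda=0$, as in [CRW], gives the claim. ∎
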